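\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\II}{{\mathcal I}}

\numberwithin{equation}{section}

\begin{document}

\title[Two-sided noncommutative Khintchine inequalities]{Two-sided noncommutative Khintchine inequalities and almost commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two sides of the noncommutative Khintchine inequality differ by a factor $\sqrt p$. For an arbitrary Gaussian series with $n$ self-adjoint matrix coefficients, we identify a quantity which closes this gap up to a power of $\log n$, uniformly in the dimension and in $p$. It measures how large a completely contractive image of the coefficients can be while having small commutators. The resulting inequalities are two-sided for high moments of the operator norm and for exponential Orlicz norms. When the law of the series is invariant under an irreducible unitary group, they are two-sided in every symmetric space. Thus, up to a logarithmic factor, approximate commutativity is the only reason for a Gaussian series to be large.
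\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be the algebra of $d\times d$ matrices with its normalised trace $\tau$. Let $x=(x_k)_{k=1}^n$ be self-adjoint elements of $\M$, let $g=(g_k)_{k=1}^n$ be a standard Gaussian vector, and put
$$X=\sum_{k=1}^ng_kx_k.$$
The Khintchine inequality of Lust-Piquard and Pisier \cite{LP,LPP} asserts that
\begin{equation}\label{nck}
\Big\|\Big(\sum_kx_k^2\Big)^{1/2}\Big\|_p\leq\|X\|_p\lesssim\sqrt p\,\Big\|\Big(\sum_kx_k^2\Big)^{1/2}\Big\|_p,\quad 2\leq p<\infty,
\end{equation}
where $\|X\|_p^p=\E\tau(|X|^p)$. Throughout, $A\lesssim B$ means $A\leq CB$ with an absolute constant $C$.

Inequality \eqref{nck} has been extended to symmetric spaces and to $\Phi$-moments \cite{DPPS,DR}. Building on these extensions, Jiao, Sukochev, Zanin and Zhou \cite{JSZZ} proved two-sided martingale inequalities in interpolation spaces for the couple $(L_2,L_q)$, $q<\infty$, and for $2$-convex, $q$-concave Orlicz functions. Their Johnson-Schechtman inequality, which bounds the disjoint sum of the differences, remains valid up to $L_\infty$, but it is one-sided. In fact, close to $L_\infty$ no expression in square functions and disjoint sums can be two-sided. These objects are the same for $n$ independent commuting symmetries and for $n$ anticommuting symmetries, while for $2\leq p\leq n$ the norm $\|X\|_p$ has order $\sqrt{pn}$ in the first case and $\sqrt n$ in the second. A two-sided inequality has to measure how well the coefficients commute.

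Much work has gone into finding such a measure. Tropp \cite{Tr} and Bandeira, Boedihardjo and van Handel \cite{BBvH} found parameters whose smallness improves the upper estimate in \eqref{nck}. Further upper estimates were obtained recently through Fock spaces \cite{BKNPW}, and in \cite{OTY} for variables commuting along a graph. In the opposite direction, lower estimates for fermionic and spin Hamiltonians were derived from the scarcity of anticommuting pairs \cite{HO,ACKK,BCD}. Matching estimates are known for special structures, notably for independent entries \cite{LvHY}. Talagrand's theorem \cite{Ta} determines $\E\|X\|$ through the metric geometry of the joint numerical range of $x$, but it does not say which algebraic property of $x$ makes the norm large. As far as we know, no converse to the principle that commutativity produces large norms has been available for general coefficients. This paper proves one.

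We first describe the relevant quantity. For a positive definite $\rho\in\M$, set
$$\langle a,b\rangle_\rho=\tau(a^*\rho^{1/2}b\rho^{1/2}),\qquad \Delta a=\rho^{1/2}a\rho^{-1/2}.$$
The operator $\Delta$ is positive definite on $(\M,\langle\cdot,\cdot\rangle_\rho)$. Let $\nu$ be the probability measure $du/\cosh(\pi u)$ on $\mathbb R$, and put
$$\widehat b=\int\Delta^{iu}b\,d\nu(u),\qquad Q_\rho(a,b)=\int\big\|[a,\Delta^{iu}b]\big\|_\rho^2\,d\nu(u),$$
$$I_\rho(b)=\Big\langle b,\frac{\log\Delta}{\sinh\log\Delta}\,b\Big\rangle_\rho.$$
To a tuple $y=(y_k)_{k=1}^n$ of self-adjoint matrices we attach its variance, its Fisher information and its commutator energy:
$$v_\rho(y)=\sum_k\|y_k\|_\rho^2,\qquad i_\rho(y)=\sum_kI_\rho(y_k),\qquad w_\rho(y)=\sum_{k,l}Q_\rho(y_k,\widehat y_l).$$
For $\rho=1$ these are simply $v=i=\sum_k\|y_k\|_2^2$ and $w=\sum_{k,l}\|[y_k,y_l]\|_2^2$. For $p\geq1$, define
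\begin{equation}\label{theta}
\Theta_p(x)=\sup_{\rho,\,y}\ v_\rho(y)\,\min\Big\{\frac{p}{i_\rho(y)},\frac{v_\rho(y)}{w_\rho(y)}\Big\}^{1/2}.
\end{equation}
Here $\tau(\rho)=1$, and $y_k=T(x_k)$ for a complete contraction $T:\M\to\M$ which preserves adjoints. The tuple $y=0$ contributes $0$. Our first main result concerns the operator norm.

\begin{theorem}\label{first main}
For every tuple $x$ and every $p\geq\max\{1,\log d\}$, we have
$$\Theta_p(x)\lesssim\big(\E\|X\|^p\big)^{1/p}\lesssim\log^{10}(2n)\,\Theta_p(x).$$
\end{theorem}

The upper estimate is an inverse theorem. Whenever $X$ is large, a single completely contractive image of its coefficients has substantial variance and almost commutes in a single state. These two conditions involve products of at most four of the $y_k$, and yet they account for the moment of order $p$.

We turn to symmetric spaces. Write $\mu(X)$ for the singular value function of $X$ with respect to $\E\otimes\tau$, and put $\ell(t)=\log(e/t)$. Call $X$ \emph{invariant} if its law is preserved under conjugation by a group of unitaries with trivial commutant. Every Gaussian series whose coefficients are real multiples of Pauli strings, or of self-adjoint Majorana monomials in the irreducible representation, is invariant.

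\begin{theorem}\label{second main}
There is an absolute constant $c>0$ such that every invariant series satisfies
$$\Theta_{\ell(t)}(x)\lesssim\mu(ct,X),\qquad \mu(t,X)\lesssim\log^{10}(2n)\,\Theta_{\ell(t)}(x),\quad 0<t<1.$$
Consequently, for every symmetric Banach space $E$ on $(0,1)$,
$$\big\|t\mapsto\Theta_{\ell(t)}(x)\big\|_E\lesssim\|X\|_E\lesssim\log^{10}(2n)\,\big\|t\mapsto\Theta_{\ell(t)}(x)\big\|_E.$$
\end{theorem}

The constants do not depend on $E$. Since the estimates are pointwise, they also give $\Phi$-moment inequalities without the $\Delta_2$-condition. For a general series one must first remove a corner of small trace, much as the large values are split off in the Johnson-Schechtman inequality.

\begin{theorem}\label{third main}
For an arbitrary tuple $x$ and $0<t<1$, let
$$\phi_x(t)=\inf\big\{\Theta_{\ell(t)}(PxP):\ P\in\M\mbox{ is a projection},\ \tau(1-P)\leq t\big\}.$$
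Then
$$\phi_x(t)\lesssim\sup_{0<s\leq t}\frac{\ell(t)}{\ell(s)}\,\mu(s,X),\qquad \mu(3t,X)\lesssim\log^{10}(2n)\,\phi_x(t).$$
In particular, for $1\leq\alpha\leq2$,
$$\sup_{0<t<1}\frac{\phi_x(t)}{\ell(t)^{1/\alpha}}\lesssim\|X\|_{\exp(L^\alpha)}\lesssim\log^{10}(2n)\sup_{0<t<1}\frac{\phi_x(t)}{\ell(t)^{1/\alpha}}.$$
\end{theorem}

All three theorems come from one statement. A \emph{density} is a bounded Borel function $M=M(g)$ with positive semidefinite values in $\M$ and with $\E\tau(M)=1$. Put
$$\II(M)=\E\tau(M\log M)-\tau(\E M\log\E M),$$
$$\lambda_p(x)=\sup\big\{\E\tau(MX):\ M\mbox{ is a density},\ \II(M)\leq p\big\}.$$

\begin{theorem}\label{core}
For every tuple $x$ and every $p\geq1$, we have
$$\tfrac12\,\Theta_p(x)\leq\lambda_p(x)\lesssim\log^{10}(2n)\,\Theta_p(x).$$
\end{theorem}

Let us be explicit about the range in which these results improve on \eqref{nck}. The logarithm is that of the number of summands, so there is a gain once $p$ is large compared with $\log^{20}n$. For example, if $X$ has polynomially many terms and acts on $N$ qubits, then at $p=N$ the gap $\sqrt N$ is replaced by a power of $\log N$. If $n$ is a power of $d$ and $p=\log d$, there is no gain. We have not optimised the exponent $10$, and we do not know whether the logarithm can be removed. Also, \eqref{theta} is a nonconvex supremum, and we make no claim that it can be computed efficiently.

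Section 2 collects preliminaries, and Section 3 develops the properties of the form $Q_\rho$. The lower estimate of Theorem \ref{core} is proved in Section 4 by means of a noncommutative Riesz product. The upper estimate is proved in Section 5. There we represent a density by a Brownian martingale and, while the martingale evolves, we shrink the coefficients by a flow of completely positive maps driven by their own commutators. Lieb's concavity theorem limits the correlation with the martingale that this flow can destroy. Theorems \ref{first main}--\ref{third main} and two examples are in Section 6.

Several tools are borrowed. Dirichlet forms of the type $Q_\rho$ were constructed by Park \cite{Park}, and the factors of our Riesz product are Petz's recovery maps \cite{Petz}. The martingale representation of entropy goes back to F\"ollmer (see \cite{Lehec}), and its use for controlling correlations is in the spirit of Eldan's work \cite{Eldan}.

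\section{Preliminaries}

\subsection{Singular values and symmetric spaces}
We use the notation of \cite{FK}. Thus
$$\mu(t,X)=\inf\big\{s\geq0:\ \E\tau\big(\chi_{(s,\infty)}(|X|)\big)\leq t\big\},$$
and $\|X\|_E=\|\mu(X)\|_E$. A dilation by a factor $C\geq1$ has norm at most $C$ on every symmetric Banach space. For $1\leq\alpha\leq2$, the Orlicz norm of $\exp(L^\alpha)$ is equivalent to $\sup_t\mu(t,X)/\ell(t)^{1/\alpha}$. The symbol $\|\cdot\|$ without a subscript is the operator norm.

\subsection{Completely bounded maps}
A linear map on $\M$ is \emph{Hermitian} if it preserves adjoints. By Wittstock's theorem \cite{W}, a Hermitian complete contraction has the form $T=\Psi_+-\Psi_-$ with $\Psi_\pm$ completely positive and $\Psi_+(1)+\Psi_-(1)\leq1$. Adding the same completely positive map to both, we can make $\Psi_++\Psi_-$ unital.

A \emph{Lindblad generator} is a sum of maps $a\mapsto V^*aV-U^*a-aU$ with $U+U^*=V^*V$. It generates a semigroup of unital completely positive maps \cite{Lind}. By the product formula, the solution operators of $a'(t)=\LL_ta(t)$ are also unital and completely positive when $\LL_t$ is a continuous family of Lindblad generators.

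\subsection{Entropy}
The relative entropy $D(a\|b)=\tau(a\log a-a\log b)$ is jointly convex and positively homogeneous, and it does not increase under completely positive trace preserving maps \cite{OP}. We have $\II(M)=\E D(M\|\E M)$. Hence $\II$, defined by this formula also for unnormalised $M$, is nonnegative, convex and subadditive. It does not increase under conditional expectations, and
\begin{equation}\label{dpi}
\sum_j\II(\Lambda_jM)\leq\II(M)
\end{equation}
if the maps $\Lambda_j$ are completely positive and their sum preserves the trace. For a density $M$ we have
\begin{equation}\label{entropies}
\E\big(\tau(M)\log\tau(M)\big)\leq\II(M)\leq\E\tau(M\log M).
\end{equation}
We also use the Gibbs inequality, for self-adjoint random matrices $Z$ and for scalars:
\begin{equation}\label{gibbs}
\E\tau(MZ)\leq\E\tau(M\log M)+\log\E\tau(e^Z).
\end{equation}

\subsection{The weak variance}
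Put
$$\sigma_*=\sup_{|u|=1}\Big\|\sum_ku_kx_k\Big\|=\sup_\varphi\Big(\sum_k\varphi(x_k)^2\Big)^{1/2},$$
where $u\in\mathbb R^n$ and $\varphi$ runs over the states of $\M$. The choice $T(a)=\varphi(a)1$, $\rho=1$ in \eqref{theta} shows that
\begin{equation}\label{weak lower}
\sqrt p\,\sigma_*\leq\Theta_p(x).
\end{equation}
The norm $\|X\|$ is a $\sigma_*$-Lipschitz function of $g$, so Gaussian concentration gives $\log\E\exp(\beta(\|X\|-\E\|X\|))\leq\beta^2\sigma_*^2/2$. Since $\tau(MX)\leq\tau(M)\|X\|$, it follows from \eqref{entropies} and \eqref{gibbs} that
\begin{equation}\label{weak upper}
\lambda_p(x)\leq\E\|X\|+\sqrt{2p}\,\sigma_*\leq(\sqrt n+\sqrt{2p})\,\sigma_*.
\end{equation}

\subsection{Functions of $\Delta$}
Fix a positive definite $\rho$, not necessarily of trace one, and write $\xi=\rho^{1/2}$. If $\xi$ is diagonal with entries $\xi_i$, then $\Delta e_{ij}=(\xi_i/\xi_j)e_{ij}$. Each $\Delta^{iu}$, $u\in\mathbb R$, is a $*$-automorphism of $\M$ and an isometry for $\|\cdot\|_\rho$. We have $\|a^*\|_\rho=\|a\|_\rho$ and $(\Delta a)^*=\Delta^{-1}a^*$. Thus $f(\Delta)$ is Hermitian when $f$ is real and $f(z)=f(1/z)$.

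Let $\Pi=\{z:\Re z>0\}$ and
$$h(z)=z+2+z^{-1},\qquad h(z)^{1/2}=z^{1/2}+z^{-1/2}.$$
On $\Pi$ we have
\begin{equation}\label{h}
\Re h>0,\qquad |z|+|z|^{-1}\leq|h(z)|\leq2(|z|+|z|^{-1}).
\end{equation}
In formulas applied to matrices, $h$ stands for $h(\Delta)$. The Fourier transform of $\nu$ is
\begin{equation}\label{fourier}
\int\beta^{iu}\,d\nu(u)=\frac{2\sqrt\beta}{1+\beta},\quad\beta>0,
\end{equation}
so that $\widehat b=2h^{-1/2}b$. For self-adjoint $a$,
\begin{equation}\label{gns}
\tau(\rho a^2)=\langle a,(\cosh\log\Delta)\,a\rangle_\rho,\qquad 2\tau(\rho a^2)\leq\langle a,ha\rangle_\rho\leq4\tau(\rho a^2).
\end{equation}

\begin{lemma}\label{cb}
If $f$ is analytic on $\Pi$ and $|f(z)|\leq\psi(\log|z|)$ there, then $\|f(\Delta)\|_{cb}\lesssim\|\psi\|_{L_1(\mathbb R)}$.
\end{lemma}
\begin{proof}
Let $F(\omega)=f(e^\omega)$. Cauchy's formula on circles of radius $1$ gives $\|F\|_1+\|F''\|_1\lesssim\|\psi\|_1$. Hence $F(\omega)=\int e^{iu\omega}m(u)\,du$ with $\|m\|_1\lesssim\|\psi\|_1$, and $f(\Delta)=\int\Delta^{iu}m(u)\,du$.
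\end{proof}

\section{The commutator form}

In this section $\rho$ is fixed and $Q=Q_\rho$. The function $Q^{1/2}$ is a seminorm in each variable. Applying $\Delta^{-iu}$ to the integrand, or taking adjoints, we obtain
\begin{equation}\label{symmetry}
Q(a,b)=Q(b,a)=Q(a^*,b^*).
\end{equation}
For self-adjoint $c$, let
$$Q_c(a,a')=\int\big\langle[a,\Delta^{iu}c],[a',\Delta^{iu}c]\big\rangle_\rho\,d\nu(u).$$
Then $Q_c(a,a)=Q(a,c)$ and $Q_c(a^*,a'^*)=\overline{Q_c(a,a')}$. Define $\LL_c:\M\to\M$ by
$$\langle a,\LL_ca'\rangle_\rho=-Q_c(a,a').$$

\begin{lemma}\label{generator}
Let $b$ and $c$ be self-adjoint.
\begin{enumerate}[{\rm (i)}]
\item The map $\LL_c$ is a Lindblad generator and $\tau(\rho\,\LL_ca)=0$ for all $a$. More precisely,
$$\LL_ca=2(V^*aV-U^*a-aU),\qquad V=\Delta^{1/2}c,\quad U=\tfrac12\,\widehat{c\,\Delta(c)}.$$
\item Let $Y=\xi b\xi$ and $K_\delta=(\rho+\delta Y)^{1/2}\rho^{-1/2}$. Then
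$$\frac12\big(K_\delta^*aK_\delta+K_{-\delta}^*aK_{-\delta}\big)=a+\frac{\delta^2}8\LL_{\widehat b}\,a+O(\delta^3),$$
$$\frac{d^2}{d\delta^2}\|a\|_{\rho+\delta Y}^2\Big|_{\delta=0}=-\frac14Q(a,\widehat b).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $c_u=\Delta^{iu}c$, $\eta=\xi^{1/2}c\,\xi^{1/2}$ and $\zeta=\frac12\int c_u\xi c_u\,d\nu(u)$. By \eqref{fourier}, in an eigenbasis of $\xi$ we have $\zeta_{ik}=(\eta^2)_{ik}/(\xi_i+\xi_k)$. That is, $\xi\zeta+\zeta\xi=\eta^2$. The integrand of $Q_c(a,a')$ equals
$$\tau(a^*\xi a'c_u\xi c_u)+\tau(a^*c_u\xi c_ua'\xi)-\tau(a^*\xi c_ua'\xi c_u)-\tau(a^*c_u\xi a'c_u\xi).$$
After integration, the last two traces together contain the product $(a^*)_{ij}c_{jk}a'_{kl}c_{li}/d$ with the coefficient
$$(\xi_j\xi_l+\xi_k\xi_i)\int\Big(\frac{\xi_j\xi_l}{\xi_k\xi_i}\Big)^{iu}d\nu(u)=2(\xi_i\xi_j\xi_k\xi_l)^{1/2}.$$
Therefore
\begin{equation}\label{explicit}
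Q_c(a,a')=2\tau\big(a^*(\xi a'\zeta+\zeta a'\xi-\eta a'\eta)\big).
\end{equation}
This is the stated formula, with $V=\eta\xi^{-1}$ and $U=\zeta\xi^{-1}$. The equation for $\zeta$ says that $U+U^*=V^*V$. Finally, $\tau(\rho\,\LL_ca)=-Q_c(1,a)=0$.

(ii) Take $c=\widehat b/2$. Then $\xi\eta+\eta\xi=Y$, and so
$$(\rho+\delta Y)^{1/2}=\xi+\delta\eta-\delta^2\zeta+O(\delta^3).$$
Both assertions follow by substituting this expansion and using \eqref{explicit}.
\end{proof}

The next two lemmas allow us to move functions of $\Delta$ inside commutators.

\begin{lemma}\label{multiplier}
If $f$ is bounded and analytic on $\Pi$, then
$$Q(a,f(\Delta)b)\leq\sup_\Pi|f|^2\cdot Q(a,b).$$
The same holds with $f(\Delta)$ acting on the first variable.
\end{lemma}
\begin{proof}
Assume that $|f|\leq1$. Write $b=\sum_\beta b_\beta$ with $\Delta b_\beta=\beta b_\beta$. By \eqref{fourier},
$$Q(a,b)-Q(a,f(\Delta)b)=2\sum_{\beta,\beta'}\frac{1-\overline{f(\beta)}f(\beta')}{\beta+\beta'}\Big\langle\sqrt\beta\,[a,b_\beta],\sqrt{\beta'}\,[a,b_{\beta'}]\Big\rangle_\rho.$$
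The scalar matrix on the right is a Pick matrix of $f$ for the half-plane, and hence is positive semidefinite. The sum is therefore nonnegative. The last assertion follows from \eqref{symmetry}.
\end{proof}

\begin{lemma}\label{sector}
If $c$ is self-adjoint and $0\leq\kappa<1/2$, then
$$|Q_c(a,a')|\leq\frac1{\cos\pi\kappa}\,Q(\Delta^\kappa a,c)^{1/2}\,Q(\Delta^{-\kappa}a',c)^{1/2}.$$
\end{lemma}
\begin{proof}
The function $F(z)=\langle[\Delta^{-i\bar z}a,c],[\Delta^{-iz}a',c]\rangle_\rho$ is entire and bounded on horizontal strips, and $Q_c(a,a')=\int F(u)\,du/\cosh\pi u$. Move the contour to the line $z=u-i\kappa$. There $|\cosh\pi z|\geq\cos\pi\kappa\cosh\pi u$, and the Cauchy-Schwarz inequality gives the result.
\end{proof}

For $0<\theta\leq1/4$, put
$$a^\theta=\Delta^{1/2-\theta}a,\qquad N_\rho(a)=\|a^\theta\|_\rho^2=\tau(a^*\rho^{1-\theta}a\rho^\theta).$$
(The symbol $a^\theta$ will never denote a power of $a$.) Lieb's theorem \cite{Lieb} says that $N_\rho(a)$ is concave in $\rho$. We need a quantitative form of it.

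\begin{lemma}\label{lieb}
Let $b$ and $c$ be self-adjoint and let $Y=\xi b\xi$. Then
$$\theta\,Q(a^\theta,\widehat b)\lesssim-\frac{d^2}{d\delta^2}N_{\rho+\delta Y}(a)\Big|_{\delta=0},\qquad
\theta\,Q(a^\theta,c)\lesssim-\frac d{dt}N_\rho(e^{t\LL_c}a)\Big|_{t=0}.$$
\end{lemma}
\begin{proof}
Let $a(z)=\Delta^{z-\theta}a$ for $0\leq\Re z\leq1/2$. Let $\rho'$ be positive definite, let $\xi'=\rho'^{1/2}$, and let $\Psi$ be a linear map on $\M$. The function $z\mapsto\|\xi'^{1-z}\Psi(a(z))\xi'^z\|_2^2$ is bounded and subharmonic on the strip. Hence
\begin{equation}\label{subharmonic}
N_{\rho'}(\Psi a)\leq\int\tau\big(\rho'\,\Psi(a(iu))\Psi(a(iu))^*\big)\,dm_0(u)+\int\big\|\Psi(a(\tfrac12+iu))\big\|_{\rho'}^2\,dm_1(u),
\end{equation}
where $m_0$ and $m_1$ are the two parts of the harmonic measure at $\theta$. In particular,
$$dm_1(u)=\frac{\sin2\pi\theta}{\cosh2\pi u+\cos2\pi\theta}\,du.$$
For $\rho'=\rho$ and $\Psi={\rm id}$ the function is constant, so \eqref{subharmonic} is an equality. Moreover, $a(\frac12+iu)=\Delta^{iu}a^\theta$, and a translation of the variable in the definition of $Q$ gives $Q(\Delta^{iu}a^\theta,c)\geq e^{-\pi|u|}Q(a^\theta,c)$. Thus
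\begin{equation}\label{mass}
\int Q(a(\tfrac12+iu),c)\,dm_1(u)\gtrsim\theta\,Q(a^\theta,c).
\end{equation}

First take $\Psi={\rm id}$ and $\rho'=\rho+\delta Y$. The first integral in \eqref{subharmonic} is affine in $\delta$. Compare second derivatives at $0$, and use Lemma \ref{generator} (ii) and \eqref{mass} with $c=\widehat b$.

Next take $\rho'=\rho$ and $\Psi=e^{t\LL_c}$, $t\geq0$. By the Kadison-Schwarz inequality and Lemma \ref{generator} (i), the first integral is at most its value at $t=0$. The second integrand has derivative $-2Q(a(\frac12+iu),c)$ at $t=0$, and \eqref{mass} applies again.
\end{proof}

\section{The lower estimate: noncommutative Riesz products}

\begin{lemma}\label{monotone}
If $T$ is a Hermitian complete contraction, then $\lambda_p(Tx)\leq\lambda_p(x)$.
\end{lemma}
\begin{proof}
Write $T=\Psi_+-\Psi_-$ with $\Psi_\pm$ completely positive and $\Psi_++\Psi_-$ unital. Given a density $M$, put
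$$M'(g)=\Psi_+^*M(g)+\Psi_-^*M(-g),$$
the adjoints being taken with respect to $\tau$. This is a density, and $\II(M')\leq\II(M)$ by subadditivity and \eqref{dpi}. Since $g$ is symmetric, $\E\tau(M'X)=\E\tau(M\,T(X))$.
\end{proof}

\begin{proposition}\label{lower}
We have $\Theta_p(x)\leq2\lambda_p(x)$.
\end{proposition}
\begin{proof}
Fix $\rho$ with $\tau(\rho)=1$ and a nonzero tuple $y$. Abbreviate $v=v_\rho(y)$, $w=w_\rho(y)$, and set
$$\vartheta=\min\{p/i_\rho(y),\,v/w\}^{1/2},\qquad Y_k=\vartheta\,\xi y_k\xi.$$
By Lemma \ref{monotone}, it is enough to show that $\lambda_p(y)\geq\vartheta v/2$.

Let $N$ be large and $\delta=N^{-1/2}$. For $1\leq j\leq nN$, let $k(j)\in\{1,\dots,n\}$ be congruent to $j$ modulo $n$. Take independent standard Gaussian variables $\gamma_j$ with $g_k=\delta\sum_{k(j)=k}\gamma_j$, and put $\varepsilon_j={\rm sgn}\,\gamma_j$. Define
$$\rho_j=\rho+\delta\varepsilon_jY_{k(j)},\quad K_j=\rho_j^{1/2}\rho^{-1/2},\quad M_0=\rho,\quad M_j=K_jM_{j-1}K_j^*.$$
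Then $\E K_j^*K_j=1$, $\E M_j=\rho$ and $\E(M_j\mid\varepsilon_j)=\rho_j$.

The map $a\mapsto K_jaK_j^*$, with values in the functions of $\varepsilon_j$, is completely positive and trace preserving, and it sends $\rho$ to $\rho_j$. Therefore
$$\E D(M_j\|\rho)=\E D(M_j\|\rho_j)+\E D(\rho_j\|\rho)\leq\E D(M_{j-1}\|\rho)+\E D(\rho_j\|\rho).$$
For self-adjoint $b$ and $Y=\xi b\xi$, the formula for the derivative of the logarithm gives
\begin{equation}\label{fisher}
\frac{d^2}{d\delta^2}\tau\big((\rho+\delta Y)\log(\rho+\delta Y)\big)\Big|_{\delta=0}=\frac1d\sum_{i,l}\frac{\log\xi_i^2-\log\xi_l^2}{\xi_i^2-\xi_l^2}\,|Y_{il}|^2=I_\rho(b).
\end{equation}
Thus $\E D(\rho_j\|\rho)=\frac12\delta^2\vartheta^2I_\rho(y_{k(j)})+O(\delta^3)$. It follows that the density $M=\E(M_{nN}\mid g)$ satisfies
$$\II(M)\leq\tfrac12\vartheta^2i_\rho(y)+O(\delta)\leq p$$
for large $N$.

Let $\Psi_j(a)=\E K_j^*aK_j$. As $\E(\gamma_j\mid\varepsilon_j)=\sqrt{2/\pi}\,\varepsilon_j$, we have
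$$\E\tau\Big(M\sum_kg_ky_k\Big)=\sqrt{\frac2\pi}\,\frac\vartheta N\sum_{j=1}^{nN}\big\langle y_{k(j)},\Psi_{j+1}\cdots\Psi_{nN}\,y_{k(j)}\big\rangle_\rho.$$
Put $\LL=\frac{\vartheta^2}8\sum_l\LL_{\widehat y_l}$. By Lemma \ref{generator} (ii), a product of $n$ consecutive maps $\Psi_j$ equals ${\rm id}+\LL/N+O(N^{-3/2})$. As $N\to\infty$, we obtain
$$\lambda_p(y)\geq\sqrt{\frac2\pi}\,\vartheta\int_0^1\sum_k\langle y_k,e^{t\LL}y_k\rangle_\rho\,dt.$$
The operator $\LL$ is self-adjoint for $\langle\cdot,\cdot\rangle_\rho$, and $-\sum_k\langle y_k,\LL y_k\rangle_\rho=\vartheta^2w/8\leq v/8$. Jensen's inequality for the spectral measure shows that the integrand is at least $e^{-1/8}v$. Since $\sqrt{2/\pi}\,e^{-1/8}>1/2$, the assertion follows.
\end{proof}

\section{The upper estimate: a flow along a martingale}

\subsection{The martingale of a density}
Replacing $M$ by $(1-\delta)M+\delta1$, we see that the supremum defining $\lambda_p(x)$ may be restricted to densities bounded below by a positive constant. Fix such a density with $\II(M)\leq p$.

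Let $W$ be a Brownian motion in $\mathbb R^n$ with filtration $(\mathcal F_t)$ and $W_1=g$. For $0\leq t<1$, put
$$M_t=\E(M\mid\mathcal F_t),\qquad Y_{k,t}=\frac1{1-t}\,\E\big((W_{k,1}-W_{k,t})M\mid\mathcal F_t\big).$$
Here $M_t$ is the heat extension of $M$ evaluated at $W_t$, and $Y_{k,t}$ is its $k$-th partial derivative. Consequently
$$dM_t=\sum_kY_{k,t}\,dW_{k,t},$$
and each $Y_{k,t}$ is a martingale, bounded on compact subintervals of $[0,1)$. The matrices $M_t$ stay in a compact set of positive definite matrices. Set
$$b_{k,t}=M_t^{-1/2}Y_{k,t}M_t^{-1/2}.$$

\begin{lemma}\label{martingale}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item For $t\leq1/2$, we have
$$\E\sum_kI_{M_t}(b_{k,t})\leq4p,\qquad\E\sum_k\|b_{k,t}\|_{M_t}^2\lesssim n+p.$$
\item For $1\leq q\leq p$, we have $\lambda_p(x)\leq\sqrt{p/q}\,\lambda_q(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J(t)=\E\sum_kI_{M_t}(b_{k,t})$. By It\^o's formula and \eqref{fisher},
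$$\frac12\int_0^tJ(s)\,ds=\II(M_t)\leq p.$$
The quantity \eqref{fisher} is the limit of $2\delta^{-2}(D(\rho+\delta Y\|\rho)-\delta\tau(Y))$, so it is jointly convex in $(\rho,Y)$. Hence $J$ is nondecreasing. This yields $J(1/2)\leq4p$ and $\II(M_t)\leq tp$.

Regard $M_t$ as a function of the standard Gaussian vector $W_t/\sqrt t$. Its correlation with the corresponding series is $\sqrt t\,\E\tau(MX)$. Taking $t=q/p$ when $q<p$, we get (ii).

For the remaining estimate, the Cauchy-Schwarz inequality for the trace, followed by its operator version for conditional expectations, gives
$$\sum_k\|b_{k,t}\|_{M_t}^2\leq\sum_k\tau(Y_{k,t}M_t^{-1}Y_{k,t})\leq\frac1{1-t}\,\E\big(|\gamma|^2\tau(M)\mid\mathcal F_t\big),$$
where $\gamma=(W_1-W_t)/\sqrt{1-t}$. Since $\E\exp(|\gamma|^2/4)=2^{n/2}$, it remains to apply \eqref{gibbs} and \eqref{entropies}.
\end{proof}

\subsection{Large images have large commutators}
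If $p\geq n$, then $\lambda_p(x)\leq3\Theta_p(x)$ by \eqref{weak lower} and \eqref{weak upper}. For the rest of the section we therefore assume that $1\leq p\leq n$, and we normalise $\|\sum_kx_k^2\|=1$. Write $\Theta=\Theta_p(x)$. Since $\sigma_*\geq\max_k\|x_k\|$, inequality \eqref{weak lower} gives
\begin{equation}\label{not small}
\Theta\geq n^{-1/2}.
\end{equation}
We fix the parameters
$$L=\lceil10\log(2n)\rceil,\qquad\Omega=L^2,\qquad\theta=\Omega^{-1},\qquad R_0=4e^\Omega.$$
Observe that $R_0^\theta\lesssim1$. Let $\mathcal K(\gamma)$ be the set of tuples $Tx$, where $T$ is Hermitian and $\|T\|_{cb}\leq\gamma$.

With a positive definite $\rho$ we associate two Hermitian maps. The first is
$$S_\rho=\frac{h^{1/2}}{(1+h/R_0)^2}.$$
For self-adjoint $a$, we have $S_\rho a=z+z^*$ with $z=\Delta^\theta(1+h/R_0)^{-2}a^\theta$. By \eqref{h}, this multiplier is bounded by $R_0^\theta$ on $\Pi$. Lemma \ref{multiplier} and \eqref{symmetry} give
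\begin{equation}\label{S form}
Q_\rho(S_\rho a,b)\lesssim Q_\rho(a^\theta,b),\qquad a=a^*,\ b=b^*.
\end{equation}
For $0\leq\kappa\leq1$, the function defining $\Delta^\kappa S_\rho$ is bounded on $\Pi$ by $R_0^2|h|^{-1/2}$. Thus $\|\Delta^\kappa S_\rho\|_{cb}\lesssim R_0^2$ by Lemma \ref{cb}, and Lemma \ref{generator} (i) yields
\begin{equation}\label{S norm}
\|\LL_{S_\rho a}\,a'\|\lesssim R_0^4\,\|a\|^2\|a'\|.
\end{equation}

The second map is the de la Vall\'ee Poussin cutoff
$$F_\rho=\chi(\log\Delta),\qquad\chi(\omega)=\frac{(\Omega-|\omega|)_+-(L-|\omega|)_+}{\Omega-L}.$$
We have $0\leq\chi\leq1$, $\chi=1$ on $[-L,L]$ and $\chi=0$ outside $[-\Omega,\Omega]$. The function $(A-|\omega|)_+$ is the Fourier transform of a positive measure of mass $A$. Hence
\begin{equation}\label{F norm}
\|F_\rho\|_{cb}\leq\frac{\Omega+L}{\Omega-L}=\frac{L+1}{L-1}.
\end{equation}

Apart from \eqref{not small}, the definition of $\Theta$ enters the argument only through the following lemma.

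\begin{lemma}\label{bands}
Let $\rho$ be positive definite, let $a\in\mathcal K(9)$ and let $c_k=S_\rho a_k$. Then
\begin{multline*}
\sum_k\tau\big(\rho(F_\rho a_k)^2\big)\lesssim\Omega^{3/2}\frac\Theta{\sqrt p}\Big(\tau(\rho)\sum_k\tau(\rho a_k^2)\Big)^{1/2}\\
+\Omega\Big(\Theta^2\tau(\rho)^2\sum_{k,l}Q_\rho(c_k,c_l)\Big)^{1/3}.
\end{multline*}
\end{lemma}
\begin{proof}
For $1\leq R\leq R_0$, set
$$y^R_k=\frac{h/R}{(1+h/R)^3}\,a_k.$$
On $\Pi$ this multiplier is bounded by $\min\{|h|/R,R^2/|h|^2\}$. By \eqref{h} and Lemma \ref{cb}, $y^R\in\mathcal K(C)$ for an absolute constant $C$. We apply \eqref{theta} to $y^R/C$ and $\rho/\tau(\rho)$. The quantities $v_\rho,i_\rho,w_\rho$ are homogeneous of degree one in $\rho$, so, whichever term attains the minimum,
\begin{equation}\label{one band}
v_\rho(y^R)\lesssim\frac\Theta{\sqrt p}\big(\tau(\rho)\,i_\rho(y^R)\big)^{1/2}+\big(\Theta^2\tau(\rho)^2w_\rho(y^R)\big)^{1/3}.
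\end{equation}

For $\beta>0$, we have $\log\beta/\sinh\log\beta\lesssim\log h(\beta)/h(\beta)$ and $\log h(\beta)/(1+h(\beta)/R)\lesssim\Omega$. Together with \eqref{gns}, this gives
$$R^2\,i_\rho(y^R)\lesssim\Omega\sum_k\tau(\rho a_k^2).$$
Next,
$$\sqrt R\,y_k^R=\frac{(h/R)^{1/2}(1+h/R_0)^2}{(1+h/R)^3}\,c_k,\qquad R\,\widehat{y_l^R}=\frac{2(1+h/R_0)^2}{(1+h/R)^3}\,c_l.$$
Since $\Re h>0$ and $R\leq R_0$, these multipliers are bounded on $\Pi$ by $1$ and $2$. By Lemma \ref{multiplier},
$$R^3\,w_\rho(y^R)\leq4\sum_{k,l}Q_\rho(c_k,c_l).$$
Finally, $4\leq h(\beta)\leq R_0$ whenever $\chi(\log\beta)\neq0$, and $R\leq h(\beta)<2R$ for a power of two $R\leq R_0$. Hence \eqref{gns} implies
$$\sum_k\tau\big(\rho(F_\rho a_k)^2\big)\lesssim\sum_{R=2^j\in[1,R_0]}R\,v_\rho(y^R).$$
Multiply \eqref{one band} by $R$ and sum over these $O(\Omega)$ values of $R$.
\end{proof}

\subsection{The flow}
For $t\leq1/2$ and a bounded $\mathcal F_t$-measurable tuple $a$ of self-adjoint matrices, define
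$$G(t,a)=\E\sum_k\tau(M_ta_k^2),\qquad\Gamma(t,a)=\E\sum_k\tau(a_kY_{k,t})=\E\sum_k\langle a_k,b_{k,t}\rangle_{M_t}.$$
Then $G(0,x)\leq1$ and $\Gamma(0,x)=\E\tau(MX)$. Since $1/\cosh\omega\leq\omega/\sinh\omega$, the Cauchy-Schwarz inequality, \eqref{gns} and Lemma \ref{martingale} give
\begin{equation}\label{terminal}
|\Gamma(t,a)|\leq2\sqrt{p\,G(t,a)}.
\end{equation}
The main step is to halve $G$ at a small cost in $\Gamma$.

\begin{proposition}\label{step}
There is an absolute constant $C_1\geq1$ with the following property. Let $0\leq t_0\leq\frac12-\frac1{2L}$ and $\gamma\leq9$. Let $a$ be $\mathcal F_{t_0}$-measurable with values in $\mathcal K(\gamma)$, and suppose that
$$G(t_0,a)\leq s,\qquad C_1\Omega^3\Theta^2/p\leq s\leq1.$$
Then there are a deterministic time $t_1\in[t_0,t_0+\frac1{2L}]$ and an $\mathcal F_{t_1}$-measurable tuple $a'$ with values in $\mathcal K(\gamma\frac{L+1}{L-1})$ such that
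$$G(t_1,a')\leq s/2,\qquad|\Gamma(t_1,a')-\Gamma(t_0,a)|\lesssim\Omega^4\sqrt L\,\Theta.$$
\end{proposition}
\begin{proof}
At time $t$, all objects of Section 3 refer to $\rho=M_t$, and we often omit $t$ from the notation. Put
$$r=C_2\,\Omega^4L\,\Theta^2/s^2,$$
where the absolute constant $C_2$ is chosen in Step 2. On the interval $[t_0,t_0+\frac1{2L}]$ we solve, for each Brownian path, the equation
\begin{equation}\label{flow}
\frac d{dt}a_k(t)=r\sum_l\LL_{c_l(t)}\,a_k(t),\qquad c_l(t)=S_{M_t}a_l(t),\qquad a(t_0)=a.
\end{equation}
The right side is polynomial in $a(t)$, with continuous adapted coefficients. Along a solution, all coordinates evolve under the same Lindblad generator. So $a(t)$ is the image of $a$ under a unital completely positive map, and $a(t)\in\mathcal K(\gamma)$. In particular, the solution exists on the whole interval, is adapted, and satisfies $\|a_k(t)\|\leq9$. All the processes below are bounded, so the stochastic integrals have mean zero.

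\emph{Step 1: dissipation.} The Kadison-Schwarz inequality and Lemma \ref{generator} (i) give $\tau(\rho(a_k\LL_ca_k+(\LL_ca_k)a_k))\leq0$. As $M_t$ is a martingale,
\begin{equation}\label{G decreases}
G(t,a(t))\leq s.
\end{equation}
Now apply It\^o's formula to $\sum_kN_{M_t}(a_k(t))$. This process is nonnegative. Its initial mean is at most $s$, because $N_\rho(a_k)\leq\tau(\rho a_k^2)$. Its drift consists of one half of the second derivatives in the directions $Y_{l,t}$ and of the derivative along \eqref{flow}. Lemma \ref{lieb} applies to both, and we obtain
\begin{equation}\label{dissipation}
\E\int\sum_{k,l}Q(a_k^\theta,\widehat b_l)\,dt\lesssim\Omega s,\qquad\E\int\sum_{k,l}Q(a_k^\theta,c_l)\,dt\lesssim\frac{\Omega s}r.
\end{equation}
The integrals extend over $[t_0,t_0+\frac1{2L}]$.

\emph{Step 2: choice of $t_1$ and $a'$.} By \eqref{dissipation} and \eqref{S form}, there is a time $t_1$ in this interval at which
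$$\E\sum_{k,l}Q(c_k,c_l)\lesssim L\Omega s/r.$$
Put $a'_k=F_{M_{t_1}}a_k(t_1)$. By \eqref{F norm}, $a'\in\mathcal K(\gamma\frac{L+1}{L-1})$. Take expectations in Lemma \ref{bands}. H\"older's inequality, \eqref{G decreases} and $\E\tau(M_{t_1})=1$ give
$$G(t_1,a')\lesssim\Omega^{3/2}\Theta\sqrt{s/p}+\Omega\big(\Theta^2L\Omega s/r\big)^{1/3}\leq\big(C_1^{-1/2}+C_2^{-1/3}\big)s.$$
The implicit constant is independent of $C_1$ and $C_2$. We fix them so large that $G(t_1,a')\leq s/2$.

\emph{Step 3: the cost of the flow.} Since $Y_{k,t}$ is a martingale and $a_k(t)$ has finite variation,
$$\Gamma(t_1,a(t_1))-\Gamma(t_0,a)=-r\,\E\int_{t_0}^{t_1}\sum_{k,l}Q_{c_l}(a_k,b_k)\,dt.$$
Let $R_1=R_0^{10}$ and split $b_k=b_k'+b_k''$, where
$$b_k'=\frac1{1+h/R_1}\,b_k,\qquad b_k''=\frac h{R_1+h}\,b_k.$$

As $b_k=\frac12h^{1/2}\widehat b_k$, we have $b_k'=\frac12(z_k+z_k^*)$ with $z_k=\Delta^{1/2}(1+h/R_1)^{-1}\widehat b_k$. The matrix $a_k$ is self-adjoint, so $|Q_{c_l}(a_k,b_k')|\leq|Q_{c_l}(a_k,z_k)|$. Lemma \ref{sector} with $\kappa=\frac12-\theta$ gives
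$$|Q_{c_l}(a_k,b_k')|\lesssim\Omega\,Q(a_k^\theta,c_l)^{1/2}\,Q\Big(\frac{\Delta^\theta}{1+h/R_1}\,\widehat b_k,\ c_l\Big)^{1/2}.$$
The multiplier in the last factor is bounded on $\Pi$ by $R_1^\theta\lesssim1$, so Lemma \ref{multiplier} removes it. We then exchange the two variables by \eqref{symmetry} and use \eqref{S form}:
$$Q(\widehat b_k,c_l)=Q(c_l,\widehat b_k)\lesssim Q(a_l^\theta,\widehat b_k).$$
This exchange is the central point of the proof, since both factors are now among the quantities in \eqref{dissipation}. By the Cauchy-Schwarz inequality,
$$r\,\E\int\sum_{k,l}|Q_{c_l}(a_k,b_k')|\,dt\lesssim r\,\Omega\Big(\frac{\Omega s}r\Big)^{1/2}(\Omega s)^{1/2}=\Omega^2s\sqrt r\lesssim\Omega^4\sqrt L\,\Theta.$$

For $b_k''$ a crude estimate is enough. Let $u_k=\sum_l\LL_{c_l}a_k$. By \eqref{S norm}, $\|u_k\|\lesssim nR_0^4$. On the positive axis $h/(R_1+h)\leq(h/R_1)^{1/2}$, so \eqref{gns} yields
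$$\Big|\sum_lQ_{c_l}(a_k,b_k'')\Big|=|\langle u_k,b_k''\rangle_{M_t}|\leq2R_1^{-1/2}\,\tau(M_t)^{1/2}\,\|u_k\|\,\|b_k\|_{M_t}.$$
By Lemma \ref{martingale}, the expected sum over $k$ is $O(n^2/R_0)$. From $s\geq\Theta^2/p$, $p\leq n$ and \eqref{not small}, we get $r\lesssim L^9n^3$. Thus the total contribution of the $b_k''$ is
$$O\big(L^9n^5e^{-L^2}\big)=O(n^{-1/2})=O(\Theta).$$

\emph{Step 4: the cost of the cutoff.} The function $1-\chi$ vanishes on $[-L,L]$. By \eqref{gns},
$$\|a_k(t_1)-a_k'\|_{M_{t_1}}^2\leq2e^{-L}\,\tau\big(M_{t_1}a_k(t_1)^2\big).$$
Hence \eqref{G decreases} and Lemma \ref{martingale} give
$$|\Gamma(t_1,a')-\Gamma(t_1,a(t_1))|\lesssim e^{-L/2}\sqrt n\lesssim\Theta.$$
Adding this to the estimates of Step 3 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
The lower estimate is Proposition \ref{lower}. For the upper one we keep the reductions made above. Start from $t_0=0$, $a=x$, $\gamma=s=1$, and apply Proposition \ref{step} with $s=1,\frac12,\frac14,\dots$ for as long as $s\geq C_1\Omega^3\Theta^2/p$. By \eqref{not small} this threshold is at least $n^{-2}$, so there are at most $2\log_2n+1\leq L$ steps. The time therefore stays in $[0,\frac12]$, and $\gamma$ never exceeds $(\frac{L+1}{L-1})^L\leq9$. Thus every application is legitimate.

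We end with a pair $(t,a)$ satisfying $G(t,a)\leq C_1\Omega^3\Theta^2/p$. By \eqref{terminal}, $|\Gamma(t,a)|\lesssim\Omega^{3/2}\Theta$. Consequently
$$\E\tau(MX)=\Gamma(0,x)\lesssim L\cdot\Omega^4\sqrt L\,\Theta+\Omega^{3/2}\Theta\lesssim L^{10}\Theta.$$
It remains to take the supremum over $M$.
\end{proof}

\section{Khintchine inequalities for the operator norm and in symmetric spaces}

We now compare $\lambda_p(x)$ with the usual norms of $X$. These comparisons lose only absolute constants.

\begin{proof}[Proof of Theorem \ref{first main}]
For a suitable state $\varphi$, the variable $\varphi(X)$ is Gaussian with variance $\sigma_*^2$. Hence $\sqrt p\,\sigma_*\lesssim(\E\|X\|^p)^{1/p}$, and the lower estimate follows from \eqref{weak upper} and Theorem \ref{core}.

Let $Z$ be the largest eigenvalue of $X$, let $P$ be the corresponding spectral projection, and put $M=P/\tau(P)$. Then $M\leq d$, so $\II(M)\leq\log d\leq p$ by \eqref{entropies}. Therefore $0\leq\E Z\leq\lambda_p(x)$. We have $\|X\|=\max\{Z(g),Z(-g)\}$, and $Z$ is $\sigma_*$-Lipschitz. Gaussian concentration gives
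$$(\E\|X\|^p)^{1/p}\lesssim\lambda_p(x)+\sqrt p\,\sigma_*.$$
Now apply Theorem \ref{core} and \eqref{weak lower}.
\end{proof}

\begin{lemma}\label{quantiles}
For every tuple $x$, the following statements hold.
\begin{enumerate}[{\rm (i)}]
\item We have $\mu(t,X)\leq\lambda_{\ell(t)}(x)$ for $0<t<1$.
\item If $p\geq1$ and $M$ is a density with $\E\tau(M\log M)\leq p$, then
$$\E\tau(MX)\leq6\sup_{q\geq p}\frac pq\,\mu(e^{-q},X).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $0\leq u<\mu(t,X)$ and $P=\chi_{(u,\infty)}(X)$. Since $X$ is symmetrically distributed, $\E\tau(P)>t/2$. The density $M=P/\E\tau(P)$ satisfies $\II(M)\leq\log(2/t)\leq\ell(t)$ and $\E\tau(MX)\geq u$.

(ii) Let $B$ be the supremum, which we may assume to be positive and finite. Put $\beta=p/(2B)$. Then $\beta\mu(t,X)\leq\frac12\max\{p,\log(1/t)\}$ for $0<t<1$. Hence
$$\E\tau(e^{\beta X})\leq e^{p/2}+2\leq e^{2p},$$
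and \eqref{gibbs} gives $\E\tau(MX)\leq3p/\beta=6B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second main}]
The upper estimate follows from Lemma \ref{quantiles} (i) and Theorem \ref{core}. We prove the lower one.

Passing to the closure, we may assume that the group is compact. Let $M$ be a density with $\II(M)\leq p$. After conditioning on $X$, we may take it to be a function $M(X)$ of the matrix $X$. Put
$$M'(X)=\int u^*M(uXu^*)\,u\,du,$$
where $du$ is the Haar measure. By invariance, $\E\tau(M'X)=\E\tau(MX)$. The matrix $\E M'$ commutes with the group, so $\E M'=1$. By convexity, $\E\tau(M'\log M')=\II(M')\leq p$. Lemma \ref{quantiles} (ii) now gives
$$\lambda_p(x)\leq6\sup_{q\geq p}\frac pq\,\mu(e^{-q},X).$$
By Lemma \ref{quantiles} (i) and Lemma \ref{martingale} (ii),
$$\mu(e^{-q},X)\leq\lambda_{q+1}(x)\leq\sqrt{2q/p}\,\lambda_p(x),\quad q\geq p.$$
So the terms with $q\geq100p$ contribute at most $\frac9{10}\lambda_p(x)$. As $\lambda_p(x)$ is finite, we conclude that
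$$\lambda_p(x)\leq6\mu(e^{-100p},X),\quad p\geq1.$$
Given $t$, take $p=\max\{1,\ell(t)/100\}$. Then
$$\Theta_{\ell(t)}(x)\leq2\lambda_{\ell(t)}(x)\leq20\lambda_p(x)\leq120\,\mu(e^{-101}t,X).$$
The inequalities in $E$ follow from the boundedness of dilations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third main}]
If $\tau(1-P)\leq t$, then the support of $X-PXP$ has trace at most $2t$. Hence $\mu(3t,X)\leq\mu(t,PXP)$, and the upper estimate follows from Lemma \ref{quantiles} (i) and Theorem \ref{core}.

For the lower estimate, fix $u<\phi_x(t)/2$. Let $\mathcal C$ be the set of the means $\E M$ of all densities with $\II(M)\leq\ell(t)$ and $\E\tau(MX)\geq u$. This set is convex.

Suppose that $\tau(1-P)\leq t$. Proposition \ref{lower} provides a density $M$ with $\II(M)\leq\ell(t)$ and $\E\tau(M\,PXP)\geq u$. Put
$$M'=PMP+\big(1-\E\tau(PM)\big)\frac P{\tau(P)}.$$
By \eqref{dpi} and subadditivity, $\II(M')\leq\ell(t)$. Also $\E\tau(M'X)\geq u$, since $\E X=0$. Thus $\mathcal C$ contains an element supported by $P$.

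Given $z\geq0$ with $\tau(z)=1$, apply this to $P=\chi_{[0,1/t]}(z)$. We get $\inf_{\omega\in\mathcal C}\tau(z\omega)\leq1/t$. By the minimax theorem, $\inf_{\omega\in\mathcal C}\|\omega\|\leq1/t$. Choose $\omega\in\mathcal C$ with $\omega\leq e/t$ and a corresponding density $M$. Then
$$\E\tau(M\log M)=\II(M)+\tau(\omega\log\omega)\leq2\ell(t).$$
Lemma \ref{quantiles} (ii) with $p=2\ell(t)$ yields
$$u\leq24\sup_{0<s\leq t}\frac{\ell(t)}{\ell(s)}\,\mu(s,X).$$
Finally, the assertion about $\exp(L^\alpha)$ follows from the two pointwise estimates, because $\ell(t)/\ell(s)\leq(\ell(t)/\ell(s))^{1/\alpha}$ for $s\leq t$ and $\alpha\geq1$.
\end{proof}

We close with two examples. The first shows what the simplest choice in \eqref{theta} gives, and the second shows that non-tracial states cannot be avoided.

\begin{example}
Let $x_k=n^{-1/2}u_k$, where the $u_k$ are symmetries any two of which commute or anticommute. Let $\alpha$ be the proportion of ordered pairs that anticommute. For $T={\rm id}$ and $\rho=1$, we have $v=i=1$ and $w=4\alpha$. Hence
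$$\Theta_p(x)\geq\min\Big\{\sqrt p,\ \frac1{2\sqrt\alpha}\Big\}.$$
For the family of all monomials of even degree $q$ in $N$ Majorana operators, $\alpha\leq q^2/N$. The resulting bound $\min\{\sqrt p,\sqrt N/(2q)\}$ has, for large $p$, the order of the lower estimate for the largest eigenvalue in \cite{ACKK}. Theorem \ref{core} says that, once $T$ and $\rho$ are allowed to vary, a computation of this kind finds the size of every Gaussian series up to a logarithmic factor.
\end{example}

\begin{example}
On $(\mathbb C^{N+1})^{\otimes N}$, let $u_{ij}$ be the matrix $N^{-1/2}e_{0j}$ acting on the $i$-th factor, and put $x_{ij}=u_{ij}+u_{ij}^*$ for $1\leq i,j\leq N$. Here $n=N^2$, and
$$\|X\|=N^{-1/2}\sum_i\Big(\sum_jg_{ij}^2\Big)^{1/2}$$
has mean of order $N$. On the other hand, $\sum_{i,j}u_{ij}^*u_{ij}\leq1$. Every complete contraction therefore satisfies $\sum_{i,j}\tau(|T(u_{ij})|^2)\leq1$, and so $v_1(Tx)\leq4$ for Hermitian $T$. At $p=\log d$, the supremum in \eqref{theta} restricted to $\rho=1$ is at most $2\sqrt{N\log(N+1)}$. It falls short of the norm by a power of $n$.
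\end{example}

\end{document}
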